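# Gruson's conjecture on extensions of the field of fractions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $k$ be a field of cardinality $\aleph_d$, let $R$ be the polynomial ring in $n$ variables over $k$ or its localization at a maximal ideal, and let $K$ be the field of fractions. We prove Gruson's conjecture that $\operatorname{Ext}^i_R(K,R)\ne0$ exactly when $i=\inf\{d+1,n\}$. The same holds for all affine domains and their local rings, with $n$ the Krull dimension. For an arbitrary localization of an affine domain we show that $\inf\{d+1,n\}$ is the last degree with a non-zero Ext, which answers a question of Nakamura. For $n\ge2$ this Ext has dimension $2^{\aleph_d}$ over $K$.

## Introduction

**1.** Throughout, $k$ is a field, and $d$ is the ordinal with $\aleph_d=\max\{|k|,\aleph_0\}$. The field of fractions of a domain $R$ is denoted by $K$. The following conjecture of L. Gruson and its local analogue are recorded by Thorup [T, Section 1].

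**Conjecture.** *Let $R$ be $k[X_1,\dots,X_n]$ or its localization at a maximal ideal. Then $\operatorname{Ext}^i_R(K,R)\neq0$ if and only if $i=\inf\{d+1,n\}$.*

**2.** Put $m:=\inf\{d+1,n\}$. The case $m\le1$ is elementary, and the vanishing for $i>m$ follows from the classical bounds on projective dimension, see [O] and [RG]. Starting from Gruson's result for $k[X_1,X_2]_{(X_1,X_2)}$ [G, Proposition 3.2], Thorup settled the case $i=1$. He proved that $\operatorname{Ext}^1_R(K,R)=0$ when $m\ge2$, for every localization $R$ of the polynomial ring whose maximal ideals contract to maximal ideals [T, Theorem 13].

Nakamura [N] showed that for an affine domain some $\operatorname{Ext}^i_R(K,R)$ is non-zero, and deduced the conjecture for the polynomial ring when $m=2$. His paper leaves the local conjecture open even for $m=2$, and asks whether the non-vanishing extends to localizations [N, Question 2.5].

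We prove both forms of the conjecture in all degrees and for all fields.

**Theorem 3.** *Let $A$ be an $n$-dimensional domain, finitely generated over $k$. Let $\mathfrak a\subset A$ be a proper ideal, and put $R:=(1+\mathfrak a)^{-1}A$. Then*
$$\operatorname{Ext}^i_R(K,R)\ne0\iff i=\inf\{d+1,n\}.$$

The choice $\mathfrak a=0$ gives $R=A$, and a maximal ideal $\mathfrak a=\mathfrak m$ gives $R=A_{\mathfrak m}$. Some restriction on the localization is necessary: the conclusion fails for certain rings covered by Thorup's theorem, see Note 22. The non-vanishing needs no restriction.

**Theorem 4.** *Let $R$ be any domain essentially of finite type over $k$, of Krull dimension $n$, and put $m:=\inf\{d+1,n\}$. Then $\operatorname{Ext}^i_R(K,R)=0$ for $i>m$, and $\operatorname{Ext}^m_R(K,R)\neq0$. If $n\ge2$, then*
$$\dim_K\operatorname{Ext}^m_R(K,R)=2^{\aleph_d}.$$

**5.** Both proofs trade one aleph for one generic hyperplane section. Zhang and Dai [ZD, Section 10], on the way to an example in Gorenstein homological algebra, compute Ext's for localizations of a polynomial ring at elements $X_i-a$. They test a class against a parameter transcendental over its field of definition. Lemma 7 rests on the same device, and for the polynomial ring itself our vanishing is close to their calculation.

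The main work lies in the case $\mathfrak a\ne0$, where several generic sections must be controlled at once. This is done in Proposition 15, using the Cousin complex of a blow-up. The use of closed unbounded sets in Lemma 17 follows a pattern familiar from the theory of almost free modules [EM].

## Lemmas

**6.** We allow a bounded complex as the second argument of Ext. For a flat ring map $B\to B'$ and a complex $M$ of $B'$-modules we identify $\operatorname{Ext}_B(N,M)$ with $\operatorname{Ext}_{B'}(B'\otimes_BN,M)$. We also use the following bound [RG, II, Corollaire 3.3.2], for an integer $j\ge0$:
$$\operatorname{pd}_BN\le j+1\quad\text{if $N$ is flat and }|B|\le\aleph_j.\tag{6.1}$$

In Sections 6–18 the field $k$ is uncountable, and $A$ is an affine domain over $k$ with given elements $g_0,\dots,g_r$, where $g_0\ne0$. Choose a finitely generated subfield $k_*\subset k$ over which $A$, the $g_\nu$, and finitely many further data specified later are defined. Write $A=k\otimes_{k_*}A_*$.

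A *field* will mean an extension $L$ of $k_*$, and $A_L:=L\otimes_{k_*}A_*$. For a *tuple* $a=(a_0,\dots,a_r)$ of algebraically independent elements of $L$, put
$$f_a:=a_0g_0+\dots+a_rg_r\in A_L\setminus\{0\}.$$

For $k_*\subsetneq k'\subseteq k$, let $K_{k'}$ be the field of fractions of $A_{k'}$. We call $k'$ a *$j$-field*, for an integer $j\ge0$, if its transcendence degree over $k_*$ is $\aleph_j$. By convention, $k_*$ is the only $(-1)$-field, and $K_{k_*}$ is the ring $A_*$ itself. In $\operatorname{Ext}^p(K_{k'},M)$ the base ring is $A_{k'}$. For $k''\subseteq k'$, adjunction gives
$$\operatorname{RHom}_{A_{k'}}(K_{k'},M)=\operatorname{RHom}_{A_{k'}}\bigl(K_{k'},\operatorname{RHom}_{A_{k''}}(K_{k''},M)\bigr).\tag{6.2}$$

A *family* $F$ assigns to each field $L$ a bounded complex $F(L)$ of $A_L$-modules, and functorially to each $k_*$-embedding $L\to L'$ an $A_L$-linear chain map $F(L)\to F(L')$, subject to two conditions:

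- **(F1)** $F$ commutes with directed unions of fields.
- **(F2)** If $L'/L$ is algebraic, then $L'\otimes_LF(L)\to F(L')$ is an isomorphism.

In (F2), an $L$-linear retraction $L'\to L$ induces an $A_L$-linear retraction $F(L')\to F(L)$.

Write $M/\!/f$ for the cone of multiplication by $f$ on $M$. With a tuple $a$ of indeterminates, put
$$\Delta F(L):=\operatorname{Cone}\bigl(F(L)\to F(L(a))/\!/f_a\bigr).$$
This is again a family, since $L'(a)=L'\otimes_LL(a)$ when $L'/L$ is algebraic.

For $j\ge-1$, call $F$ *$j$-acyclic* if $\operatorname{Ext}^p(K_{k'},F(L))=0$ for all $p\le j$, all $j$-fields $k'$, and all fields $L\supseteq k'$.

**Lemma 7.** *Let $j\ge0$. If $F$ and $\Delta F$ are $(j-1)$-acyclic, then $F$ is $j$-acyclic.*

*Proof.* Let $k'\subseteq L$ be a $j$-field, and choose a $(j-1)$-field $k''\subset k'$. By (6.2), the module $\operatorname{Ext}^p(K_{k'},F(L))$ vanishes for $p<j$. For $p=j$ it equals $\operatorname{Hom}(K_{k'},N)$, where $N:=\operatorname{Ext}^j(K_{k''},F(L))$. So it suffices to show that an element $\xi\in N$ divisible by every non-zero element of $A_{k'}$ is zero.

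The module $K_{k''}$ has a free resolution with fewer than $\aleph_j$ basis elements. By (F1), $\xi$ is therefore the image of a class $\xi'\in\operatorname{Ext}^j(K_{k''},F(L'))$, where $k''\subseteq L'\subseteq L$ and $L'$ has transcendence degree less than $\aleph_j$ over $k_*$. Then $k'$ contains a tuple $a$ algebraically independent over $L'$. Enlarging $L'$, we may assume that $a$ is a transcendence basis of $L/L'$.

As $\xi$ is divisible by $f_a$, it maps to zero in $\operatorname{Ext}^j(K_{k''},F(L)/\!/f_a)$. By (F2), the complex $F(L'(a))/\!/f_a$ is a direct summand of $F(L)/\!/f_a$. Hence $\xi'$ maps to zero in $\operatorname{Ext}^j(K_{k''},F(L'(a))/\!/f_a)$. So $\xi'$ comes from $\operatorname{Ext}^{j-1}(K_{k''},\Delta F(L'))$, which is zero. ∎

**8.** A *cube* on a finite set $I$ is a covariant functor $J\mapsto M_J$ from the subsets of $I$ to modules or bounded complexes. We write $\operatorname{Tot}_IM$ for the total complex of
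$$M_\emptyset\to\bigoplus_{|J|=1}M_J\to\dots\to M_I,$$
with alternating signs and with $M_J^p$ in degree $p+|J|$. For a cube of modules, an element of $M_I$ is *degenerate* if it lies in the sum of the images of the $M_{I\setminus i}$. Put $[j]:=\{1,\dots,j\}$.

For a local ring $(B,\mathfrak n)$ and a finite set $b$ of variables, let $B(b):=B[b]_{\mathfrak nB[b]}$. Given disjoint finite sets of variables $b_i$ for $i\in I$, let $b_J:=\bigcup_{i\in J}b_i$ and $B_J:=B(b_J)$. Take a second copy $b'_i$ of the variables, and put $B':=B(b_I,b'_I)$. Let $\sigma_J\colon B_I\to B'$ replace $b_i$ by $b'_i$ for $i\in J$, and put
$$\delta:=\sum_{J\subseteq I}(-1)^{|J|}\sigma_J.$$

Let $\mathfrak p$ be a prime of $B[b_I]$ or of $B_I$. Call an index $i$ *free* at $\mathfrak p$ if, in the residue field of $\mathfrak p$, the variables $b_i$ are algebraically independent over the subfield generated by $B$ and $b_{I\setminus i}$. Then $\mathfrak p$ is extended from $B[b_J]$, respectively $B_J$, if and only if all indices in $I\setminus J$ are free.

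**Lemma 9.** *Let $M$ be a cube on $[j]$, let $N$ be a module, and let $q\ge0$ and $c$ be integers. Assume that $M_I=0$ for $|I|>q$. For $|I|\le q$, assume that $\operatorname{Ext}^p(N,\operatorname{Tot}_IM)=0$ for $p\le|I|+c$. Then $\operatorname{Ext}^p(N,\operatorname{Tot}_{[j]}M)=0$ for $p\le\min\{j,q\}+c$.*

*Proof.* For $J\subseteq I$, let $T(J,I)\subseteq\operatorname{Tot}_IM$ be the subcomplex formed by the $M_{J'}$ with $J'\supseteq J$. For $i\in I\setminus J$ there is an exact sequence
$$0\to T(J\cup i,I)\to T(J,I)\to T(J,I\setminus i)\to0.$$
We claim that $\operatorname{Ext}^p(N,T(J,I))=0$ for $p\le\min\{|I|,q\}+c$. For $|I|\le q$ this follows from the sequence by induction on $|J|$, the case $J=\emptyset$ being the hypothesis. For $|I|>q$ it then follows by induction on $|I\setminus J|$, starting from $T(I,I)=0$. ∎

**Lemma 10.** *Let $B$ be a local ring containing an infinite field, and let $M$ be a $B$-module. Consider the cube $M_J:=B_J\otimes_BM$.*

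(a) *The complex $\operatorname{Tot}_IM$ has cohomology only in degree $|I|$.*

(b) *An element $x\in M_I$ is degenerate if and only if $\delta x=0$ in $B'\otimes_BM$.*

*Proof.* Finitely many elements of these modules, and finitely many equations among them, involve a single denominator, which is a polynomial that is non-zero modulo $\mathfrak n$. For any chosen variables we can substitute constants from the infinite field so that the denominator remains non-zero modulo $\mathfrak n$. The equations are preserved.

(a) Use induction on $|I|$, and write $I=I'\sqcup\{i\}$. Up to a shift, $\operatorname{Tot}_IM$ is the cone of
$$\operatorname{Tot}_{I'}M\to\operatorname{Tot}_{I'}(B(b_i)\otimes_B M),$$
where the second cube is formed over $B(b_i)$. Both complexes have cohomology only in degree $|I'|$, and we must show that the map on it is injective. If $x\in M_{I'}$ becomes $\sum_{l\in I'}y_l$ in $M_I$, with $y_l\in M_{I\setminus l}$, then substituting constants for $b_i$ shows that $x$ is degenerate.

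(b) On the image of $M_{I\setminus i}$ the terms of $\delta$ cancel in pairs. Conversely, substitute constants for $b'_I$ in the equation $\delta x=0$. The term with $J=\emptyset$ remains $x$, and all other terms become degenerate. ∎

**11.** For a noetherian local ring $(B,\mathfrak n)$, put $H(B):=H^{\dim B}_{\mathfrak n}(B)$. This module commutes with flat local base change between rings of equal dimension. The *height* of a point $z$ of a scheme is $\operatorname{ht}z:=\dim\mathcal O_z$.

A noetherian Cohen–Macaulay scheme $Y$ has a Cousin complex $C(Y)$, with
$$C^p(Y)=\bigoplus_{\operatorname{ht}z=p}H(\mathcal O_z).$$
It is the complex of global sections of a flasque resolution of $\mathcal O_Y$, see [H, IV, §2]. The differential maps $H(\mathcal O_z)$ into the summands at specializations of $z$. The complex arises from the filtration by height, so it is functorial for flat morphisms $Y'\to Y$. The induced map consists of the natural maps $H(\mathcal O_z)\to H(\mathcal O_{z'})$ for the points $z'$ over $z$ of the same height.

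Let $B$ be a Cohen–Macaulay local ring of dimension $c+1$, containing an infinite field, and let $t\in\mathfrak n$ be a non-zero-divisor. Put
$$P(B):=\bigoplus_{\operatorname{ht}\mathfrak p=c,\ t\notin\mathfrak p}H(B_{\mathfrak p}).$$
This is a $B[1/t]$-module, and the Cousin differential gives a map $\partial\colon P(B)\to H(B)$. In the notation of Section 8, we obtain a map of cubes $\partial\colon P(B_J)\to H(B_J)$.

**Lemma 12.** *Let $\varphi\in P(B_I)$. If $\partial(t^{-l}\varphi)$ is degenerate for all $l\ge0$, then $\varphi$ is degenerate.*

*Proof.* Assume first that $I=\emptyset$, so that degenerate means zero. Suppose that $\varphi\ne0$. Its annihilator $\mathfrak b$ has height $c$. The complex $\Gamma_{\mathfrak b}C(\operatorname{Spec}B)$ computes $H^*_{\mathfrak b}(B)$ and vanishes in degrees below $c$. Hence all the cocycles $t^{-l}\varphi$ belong to
$$\operatorname{Hom}_B(B/\mathfrak b,H^c_{\mathfrak b}(B))=\operatorname{Ext}^c_B(B/\mathfrak b,B).$$
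This module is finitely generated. So $\varphi=0$ by Krull's Intersection Theorem, a contradiction.

In general, $\delta$ commutes with $\partial$ and with $t$, and it kills degenerate elements. The first case, applied to $B'$, gives $\delta\varphi=0$ in $P(B')$.

Fix a prime $\mathfrak p$ occurring in $P(B_I)$, and let $\Psi$ be its set of free indices. The map $\sigma_J$ sends the summand at a prime $\mathfrak q$ into the summand at $\sigma_J(\mathfrak q)B'$. We claim that
$$\sigma_J(\mathfrak q)B'=\mathfrak pB'\iff J\subseteq\Psi\text{ and }\mathfrak q=\mathfrak p.$$
The implication $\Leftarrow$ holds because $\mathfrak p$ is extended from $B_{I\setminus\Psi}$. Conversely, modulo $\sigma_J(\mathfrak q)B'$ the variables $b_J$ are algebraically independent over the field generated by $B$ and $b_{I\setminus J}$. So the equality forces $J\subseteq\Psi$. Then $\sigma_J(\mathfrak q)B'=\sigma_J(\mathfrak p)B'$, and $\mathfrak q=\mathfrak p$ by faithful flatness.

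The component of $\delta\varphi=0$ at $\mathfrak pB'$ therefore reads
$$\sum_{J\subseteq\Psi}(-1)^{|J|}\sigma_J\varphi_{\mathfrak p}=0.$$
Let $O$ be the localization of $B_{I\setminus\Psi}$ at the contraction of $\mathfrak p$. Then $\varphi_{\mathfrak p}\in O(b_\Psi)\otimes_OH(O)$. The equation holds over $O(b_\Psi,b'_I)$, and by faithful flatness it holds over $O(b_\Psi,b'_\Psi)$. By Lemma 10(b), $\varphi_{\mathfrak p}$ is a sum of elements from the modules $H(O(b_{\Psi\setminus i}))$ with $i\in\Psi$. These are summands of the $P(B_{I\setminus i})$. Thus every component of $\varphi$ is degenerate. ∎

**13.** Let $n:=\dim A\geq1$, and let $\mathfrak a\subset A$ be a proper ideal. We make specific choices of the $g_\nu$ in two cases.

*Case I: $A=k[X_1,\dots,X_n]$ and $\mathfrak a=0$.* Put $Z:=\operatorname{Spec}A\subset\mathbb P^n$ and $(g_0,\dots,g_r):=(1,X_1,\dots,X_n)$. Put $D:=\emptyset$, $s:=1$ and $n':=n$.

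*Case II: $\mathfrak a\neq0$.* Every scheme of finite type over a field receives a projective birational morphism from a Cohen–Macaulay scheme, by Kawasaki [K]; see also [Č, Theorem 1.6]. Apply this to the blow-up of $\mathfrak a$. We obtain a projective birational morphism $Z\to\operatorname{Spec}A$, with $Z$ integral and Cohen–Macaulay, such that $\mathfrak a\mathcal O_Z$ defines an effective Cartier divisor $D$. (For a maximal ideal of the polynomial ring, the blow-up itself will do.)

Choose an immersion $Z\subseteq\mathbb P^r_k$, given generically by $(g_0:\dots:g_r)$ with $g_\nu\in A$ and $g_0\ne0$. Choose a non-zero multiple $s\in\mathfrak a$ of $g_0$ such that $Z\to\operatorname{Spec}A$ is an isomorphism over $A[1/s]$. Put $n':=n-1$.

In both cases we take all these data to be defined over $k_*$, and we put
$$F(L):=(1+\mathfrak a_*A_L)^{-1}A_L.\tag{13.1}$$
This is a family. Indeed, (F1) is clear. If $L'/L$ is algebraic, then $L'\otimes_LF(L)$ is integral over $F(L)$, so its Jacobson radical contains $\mathfrak a_*$. This gives (F2).

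Fix a field $L$ and tuples $a_1,\dots,a_j$ of indeterminates. For $I\subseteq[j]$, let $L_I:=L(a_i:i\in I)$, and consider the incidence scheme
$$V_I:=\{(z,(a_i)):a_i\cdot z=0\text{ for }i\in I\}\subseteq Z_L\times(\mathbb A^{r+1})^I.$$
It is a vector bundle over $Z_L$. Locally it is $\operatorname{Spec}\mathcal O[b_I]$, where $b_i$ consists of $r$ of the coordinates of $a_i$. So we may speak of the free indices of a point of $V_I$. For $J\subseteq I$ and $w\in V_J$, let $w^I$ be the generic point of the fibre of $V_I\to V_J$ over $w$. It is the only point over $w$ of the same height, and its local ring is $\mathcal O_w(b_{I\setminus J})$.

Let $Z_I$ be the generic fibre of $V_I\to(\mathbb A_L^{r+1})^I$, that is, the section of $Z_{L_I}$ by the hyperplanes $a_i$, $i\in I$. Its local rings are local rings of $V_I$. Hence $Z_I$ is Cohen–Macaulay, and the preimage $D_I$ of $D$ is an effective Cartier divisor. Since $V_I$ has pure dimension $n+r|I|$, the closure in $Z_I$ of a point $z$ satisfies
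$$\dim\overline{\{z\}}=n-|I|-\operatorname{ht}z.\tag{13.2}$$

Finally, put $Y_I:=Z_I\times_{A_{L_I}}\operatorname{Spec}F(L_I)$. In Case I we have $Y_I=Z_I$. In Case II, by properness, $Y_I$ consists of the points of $Z_I$ whose closure meets $D_I$, with unchanged local rings. The projections $Y_I\to Y_J$ are flat.

Define the *level* of $z\in Y_I$ to be $\operatorname{ht}z$ if $z\notin D_I$, and $\operatorname{ht}z-1$ if $z\in D_I$.

**Lemma 14.** *If $|I|>n'-c$, then $Y_I$ has no points of level $c$. If $|I|\le n'-c$ and $J\subseteq I$, then $w\mapsto w^I$ is a bijection from the points of level $c$ of $Y_J$ to those points of level $c$ of $Y_I$ at which all indices in $I\setminus J$ are free.*

*Proof.* In Case II, a point $z\in Y_I\setminus D_I$ specializes to a point of $D_I$ of the same level, namely any generic point of $\overline{\{z\}}\cap D_I$. So in both cases the first assertion follows from (13.2).

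For the second, the only thing to check is that $w^I\in Y_I$. Suppose first that we are in Case I, or that $w\in D_J$. By (13.2), the closure of $w$ in $Z_J$ is a quasi-projective variety of dimension at least $|I\setminus J|$. It therefore meets the intersection of $|I\setminus J|$ generic hyperplanes. Thus $w^I$ has a specialization in $Z_I$, and so $w^I\in Z_I$. In Case II it lies on $D_I$. In both cases $w^I\in Y_I$.

In the remaining case, $w$ specializes to a point $e\in D_J$ of level $c$. Then $w^I$ specializes to $e^I\in D_I$, and again $w^I\in Y_I$. ∎

**Proposition 15.** *In Cases I and II, with $F$ as in (13.1), the family $\Delta^jF$ is $0$-acyclic for $0\le j\le n-1$.*

*Proof.* **Passage to Cousin complexes.** For any $j$, the complex $\Delta^jF(L)[-j]$ is by construction isomorphic to $\operatorname{Tot}_{[j]}$ of the cube of Koszul complexes
$$I\mapsto\operatorname{Kos}\bigl((f_{a_i})_{i\in I};F(L_I)\bigr).$$
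After inversion of $s$, the element $g_0$ is a unit, and the $f_{a_i}$ form a regular sequence defining $Y_I$. Since $s$ is a non-zero-divisor on $Y_I$, the $f_{a_i}$ vanish on all of $Y_I$. So there is a map of cubes
$$\operatorname{Kos}\bigl((f_{a_i})_{i\in I};F(L_I)\bigr)\to\Gamma(Y_I,\mathcal O)\to C(Y_I),$$
and it is a quasi-isomorphism after inversion of $s$.

By properness, the cohomology of each cone is finitely generated over $F(L_I)$, hence killed by a power of $s$. Thus the cones are exact in Case I. In Case II they are annihilated by $\operatorname{RHom}(K_{k'},-)$ for every $0$-field $k'\subseteq L$. We may therefore work with the cube $I\mapsto C(Y_I)$.

The Cousin differential does not lower the level, and the maps of the cube preserve it. So the cube has a finite filtration by level. Its quotient of level $c$, for $0\le c\le n'$, is a cube of two-term complexes
$$M_I=\bigl(P_I\xrightarrow{\ \partial\ }P'_I\bigr)$$
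in degrees $c$ and $c+1$. Here $P_I$ and $P'_I$ are the sums of the $H(\mathcal O_z)$ over the points of level $c$ outside $D_I$ and on $D_I$, respectively. By Lemma 14, $M_I=0$ for $|I|>n'-c$.

**Decomposition by points.** Fix $I$ with $|I|\le n'-c$. By Lemma 14, the cubes $P$ and $P'$ on $I$ are direct sums indexed by points $z\in Y_I$ of level $c$. Let $\Phi$ be the set of free indices of $z$, and let $B$ be the local ring at the image of $z$ in $Y_{I\setminus\Phi}$. The summand indexed by $z$ has the value $B_{J\cap\Phi}\otimes_BH(B)$ at $J\supseteq I\setminus\Phi$, and the value $0$ at all other $J$.

By Lemma 10(a), the complexes $\operatorname{Tot}_IP$ and $\operatorname{Tot}_IP'$ have cohomology only in degree $|I|$. That cohomology is the sum of the modules
$$\overline H(z):=H(\mathcal O_z)/(\text{degenerate elements})$$
over the relevant points. Consequently $\operatorname{Tot}_IM$ has no cohomology below degree $|I|+c$. In that degree its cohomology is
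$$N:=\operatorname{Ker}\Bigl(\bigoplus_{z\notin D_I}\overline H(z)\to\bigoplus_{e\in D_I}\overline H(e)\Bigr),$$
both sums being over points of level $c$.

**Case I.** Apply Lemma 9 to ordinary cohomology, with $q=n-c$ and with $c-1$ in place of $c$. It shows that $\operatorname{Tot}_{[j]}M$ has no cohomology below degree $\min\{j+c,n\}$. Hence $\Delta^jF$ is $(-1)$-acyclic for $j\le n$, and Lemma 7 gives the assertion.

**Case II.** We claim that $\bigcap_ls^lN=0$. Let $\varphi$ belong to the intersection, and fix a point $z\notin D_I$ of level $c$. Choose a specialization $e\in D_I$ of $z$ of level $c$. Let $O$ be the local ring of $Z_L$ at the image of $e$, let $t\in O$ be an equation of $D$, and write $s=tu$ with $u\in O$. Now let $\Phi$ and $B$ be associated with $e$, so that $\mathcal O_e=B_\Phi$.

For $\psi\in N$, let $\psi^e$ be the sum of its components at the generizations of $e$. The sum of the corresponding $\overline H(w)$ is an $O[1/t]$-module, and its map $\partial_e$ to $\overline H(e)$ is $O$-linear. Moreover, $\partial_e\psi^e=0$. Writing $\varphi=s^l\psi$ with $\psi\in N$, we obtain
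$$\partial_e(t^{-l}\varphi^e)=u^l\,\partial_e\psi^e=0.$$
Lift $\varphi^e$ to $\tilde\varphi\in P(B_\Phi)$. The equation says that $\partial(t^{-l}\tilde\varphi)$ is degenerate, for every $l$. By Lemma 12, $\tilde\varphi$ is degenerate. Since $P(B_{\Phi\setminus i})$ is a summand of $P_{I\setminus i}$, it follows that $\varphi^e=0$. In particular, the component of $\varphi$ at $z$ vanishes. This proves the claim.

For a $0$-field $k'\subseteq L$, the claim gives $\operatorname{Hom}(K_{k'},N)=0$. So $\operatorname{Ext}^p(K_{k'},\operatorname{Tot}_IM)=0$ for $p\le|I|+c$. Lemma 9, with $q=n-1-c$, yields
$$\operatorname{Ext}^p(K_{k'},\operatorname{Tot}_{[j]}M)=0\quad\text{for }p\le\min\{j+c,n-1\}.$$
As $j\le n-1$, this covers all $p\le j$, for every $c$. Hence $\Delta^jF$ is $0$-acyclic. ∎

**16.** We turn to non-vanishing, and return to the general setup of Section 6. From now on families consist of modules. For such a family $F$, put
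$$\nabla F(L):=H^0(\Delta F(L))=F(L(a))\big/\bigl(f_aF(L(a))+\operatorname{Im}F(L)\bigr).$$
This is again a family of modules. For $j\ge0$, call a morphism $\theta\colon F\to G$ of families *$j$-essential* if the map
$$\operatorname{Ext}^{j+1}(K_{k'},F(L))\to\operatorname{Ext}^{j+1}(K_{k'},G(L))\tag{16.1}$$
is non-zero for every $j$-field $k'$ and every field $L\supseteq k'$.

Suppose that $j\ge1$ and that $\nabla\theta$ is $(j-1)$-essential. Let $k''\subseteq L'\subseteq L$, where $k''$ is a $(j-1)$-field and a tuple $a$ is a transcendence basis of $L/L'$. Put $\overline F:=F(L)/(f_aF(L)+\operatorname{Im}F(L'))$, and define $\overline G$ likewise. Consider the maps
$$\operatorname{Ext}^j(K_{k''},F(L))\to\operatorname{Ext}^j(K_{k''},\overline F)\to\operatorname{Ext}^j(K_{k''},\overline G).\tag{16.2}$$
*The first is surjective and the second is non-zero.* Indeed, $\operatorname{pd}K_{k''}\le j$ by (6.1), and the retraction from (F2) makes $\nabla G(L')\to\overline G$ a split injection.

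**Lemma 17.** *Let $j\ge1$. If $\nabla\theta$ is $(j-1)$-essential, then the image of (16.1) has at least $2^{\aleph_j}$ elements. In particular, $\theta$ is $j$-essential.*

*Proof.* Split a transcendence basis of $k'/k_*$ into a set $\mathcal B_0$ of cardinality $\aleph_{j-1}$ and tuples $a_\alpha$, for $\alpha<\omega_j$. Extend it to a transcendence basis $\mathcal B$ of $L/k_*$. Let $k_\alpha$ be the algebraic closure in $k'$ of $k_*(\mathcal B_0,a_\beta:\beta<\alpha)$. These $(j-1)$-fields form a continuous chain with union $k'$.

Let $L_\alpha\supseteq k_\alpha$ be the algebraic closure in $L$ of $k_*(\mathcal B\setminus a_\alpha)$. Let $F_\alpha\subseteq F(L)$ be the image of $F(L_\alpha)$, and put $\overline F_\alpha:=F(L)/(f_{a_\alpha}F(L)+F_\alpha)$. By (F1), each element of $F(L)$ lies in $F_\alpha$ for all but finitely many $\alpha$.

Let $Q^\alpha$ be the canonical free resolution of $K_{k_\alpha}$ over $A_{k_\alpha}$: its first term is free on the set $K_{k_\alpha}$, and each further term is free on the preceding kernel. The bases have cardinality $\aleph_{j-1}$ and increase continuously with $\alpha$. The union $Q$ is a free resolution of $K_{k'}$.

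Consider cochains with values in $F(L)$. For any cochain $\xi$ on $Q$ we have $\xi(Q^\alpha)\subseteq F_\alpha$ for all $\alpha$ in a closed unbounded set (a *club*). Indeed, for each $\beta$ the exceptional indices of the values of $\xi$ on $Q^\beta$ are bounded by some $\gamma(\beta)<\omega_j$, and the limit ordinals closed under $\gamma$ form a club.

Multiplication by $f:=f_{a_\alpha}$ is bijective on $K_{k_{\alpha+1}}$. So on $Q^{\alpha+1}$ we may fix a chain map $u$ and a homotopy $h$ with
$$1=fu+\partial h+h\partial.$$
Let $\xi$ be a $(j+1)$-cocycle on $Q^{\alpha+1}$ with $\xi(Q^\alpha)\subseteq F_\alpha$. Since $\xi h\partial=\xi-f\xi u$, the restriction of $\xi h$ to $Q^\alpha$ defines a class
$$\rho_\alpha(\xi)\in\operatorname{Ext}^j(K_{k_\alpha},\overline F_\alpha).$$
If moreover $\xi=\eta\partial$, then $\xi h=\eta-f\eta u-\eta h\partial$, and hence
$$\rho_\alpha(\eta\partial)=\text{the class of }\eta|Q^\alpha.\tag{17.1}$$
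For a $j$-cochain $\eta$ on $Q$, this class vanishes on a club. So the $\rho_\alpha$ define a homomorphism, natural in $F$,
$$\rho\colon\operatorname{Ext}^{j+1}(K_{k'},F(L))\to\prod_\alpha\operatorname{Ext}^j(K_{k_\alpha},\overline F_\alpha)\Big/(\text{elements vanishing on a club}).$$

The map $\rho$ is surjective. Given an element $(x_\alpha)$ of the product, construct a cocycle $\xi$ recursively, starting with zero on $Q^0$ and taking unions at limits. Suppose that $\xi$ is defined on $Q^\alpha$. It is a coboundary there, as $\operatorname{pd}K_{k_\alpha}\le j$, and so it extends to a cocycle on $Q^{\alpha+1}$. If $\xi(Q^\alpha)\subseteq F_\alpha$, we correct the extension as follows. By (16.2), the class $x_\alpha-\rho_\alpha(\xi)$ is represented by a $j$-cocycle on $Q^\alpha$ with values in $F(L)$. Extend it to a cochain $\eta$ on $Q^{\alpha+1}$, and add $\eta\partial$ to $\xi$. This leaves $\xi|Q^\alpha$ unchanged, and by (17.1) it achieves $\rho_\alpha(\xi)=x_\alpha$. The resulting cocycle on $Q$ has $\rho_\alpha(\xi)=x_\alpha$ on a club.

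By (16.2), we may choose each $x_\alpha$ with non-zero image in $\operatorname{Ext}^j(K_{k_\alpha},\overline G_\alpha)$. By Ulam's theorem, $\omega_j$ is a disjoint union of $\aleph_j$ stationary sets. For each union of some of them, keep $x_\alpha$ on that union, replace it by $0$ elsewhere, and lift through $\rho$. By naturality of $\rho$, the resulting $2^{\aleph_j}$ classes have distinct images under (16.1). ∎

**Lemma 18.** *Assume that for every $0$-field $k'$, every $L\supseteq k'$ and every non-zero $u\in A_{k'}$, there is a non-zero $v\in A_{k'}$ with $u\,\theta(F(L))\not\subseteq vG(L)$. Then $\theta$ is $0$-essential.*

*Proof.* The ring $A_{k'}$ is countable. So we can choose recursively non-zero elements $1=u_0\mid u_1\mid\cdots$ of $A_{k'}$, and $x_l\in F(L)$, such that
$$K_{k'}=\bigcup_lu_l^{-1}A_{k'}\qquad\text{and}\qquad u_l\theta(x_l)\notin u_{l+1}G(L).$$
For any module $M$, the group $\operatorname{Ext}^1(K_{k'},M)$ is the cokernel of the endomorphism $(y_l)\mapsto(y_l-(u_{l+1}/u_l)y_{l+1})$ of $M^{\mathbb N}$.

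Let $\mathcal B$ be a transcendence basis of $L/k_*$; it is infinite. For $\tau\in\mathcal B$, let $L_\tau$ be the algebraic closure in $L$ of $k_*(\mathcal B\setminus\tau)$. By (F1), we can choose distinct $\tau_l\in\mathcal B$ such that $u_0,\dots,u_{l+1}$ and $x_0,\dots,x_l$ come from $L_{\tau_l}$.

Suppose that the class of $(\tau_lx_l)$ is killed by $\theta$. Then there are $y_l\in G(L)$ such that
$$\sum_{i\le l}\tau_iu_i\theta(x_i)=y_0-u_{l+1}y_{l+1}\quad\text{for all }l.$$
Take $l$ so large that $y_0$ comes from $L_\tau$, where $\tau:=\tau_l$. We obtain $w,w'\in G(L_\tau)$ such that $w$ maps to $u_l\theta(x_l)$, and $\tau w-w'$ is divisible by $u_{l+1}$ in $G(L)$. By (F2), it is so divisible already in $G(L_\tau(\tau))$. Apply the automorphism $\tau\mapsto\tau+1$ of $L_\tau(\tau)$, and subtract. It follows that $u_l\theta(x_l)\in u_{l+1}G(L)$, a contradiction. ∎

## Proofs of the main results

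**19. Proof of Theorem 4.** Write $R=U^{-1}A$ with an affine domain $A$. We may assume that $n\ge1$.

**Upper bounds.** The ring $R$ has a dualizing complex $E$, consisting of injective modules in degrees $0,\dots,n$, with $K\otimes_RE\simeq K$. As $E$ has finitely generated cohomology, we may clear denominators in this isomorphism and its inverse. This gives maps $R\to E\to R$ in the derived category whose composite is a non-zero element $s\in A$. Hence
$$s\cdot\operatorname{Ext}^p_A(-,R)=0\quad\text{for }p>n.\tag{19.1}$$
Together with (6.1), this gives the vanishing for $i>m$.

Since $K$ has a free resolution of cardinality $\aleph_d$, each $\operatorname{Ext}^i_R(K,R)$ has at most $2^{\aleph_d}$ elements. As $|K|=\aleph_d$, the dimension formula will follow once we find $2^{\aleph_d}$ distinct classes.

If $d=0$, then $m=1$ and $R$ is countable. We have $\operatorname{Ext}^1_R(K,R)=(\varprojlim_{u\neq0}R/uR)/R$, see [T, Section 3]. The limit can be taken along a sequence of non-injective surjections, so it has $2^{\aleph_0}$ elements. From now on, $k$ is uncountable.

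**An essential morphism.** Choose a prime $\mathfrak p\subset A$ of height $n$ disjoint from $U$, so that $A\subseteq R\subseteq A_{\mathfrak p}$. Let $g_0,\dots,g_{n-1}\in\mathfrak p$ be a system of parameters of $A_{\mathfrak p}$. Take $\mathfrak p$ and $s$ to be defined over $k_*$.

Put $F(L):=A_L$. Let $G(L)$ be the semilocalization of $A_L$ at the primes minimal over $\mathfrak p_*A_L$. Under a field extension, contraction maps the set of these primes onto the corresponding set for the smaller field. So $G$ is a functor satisfying (F1). If $L'/L$ is algebraic, then by integrality the maximal ideals of $L'\otimes_LG(L)$ are the primes minimal over $\mathfrak p_*$, which gives (F2). The ring $G(L)$ is noetherian and semilocal of dimension $n$, and the $g_\nu$ generate an ideal of definition. Moreover, $G(k)=A_{\mathfrak p}$. Let $\theta\colon F\to G$ be the natural map.

We claim that $\nabla^j\theta$ satisfies the hypothesis of Lemma 18 for $j\le n-1$. For $J\subseteq I:=[j]$, put
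$$G_J:=G\bigl(L(a_i:i\in J)\bigr)\big/(f_{a_i}:i\in J).$$
Then $\nabla^jG(L)$ is $G_I$ modulo degenerate elements. Choose $\lambda\in L\setminus\{0,1\}$, and let $\mu_i$ be the automorphism of $G_I$ that multiplies the tuple $a_i$ by $\lambda$. The operator $\prod_i(\mu_i-1)$ kills degenerate elements, so it induces an $A_L$-linear map $\nabla^jG(L)\to G_I$. This map sends the class of $\prod_ia_{i0}$, which is in the image of $\nabla^j\theta$, to a unit.

If the hypothesis failed for some $u\neq0$, we would therefore have $u\in\bigcap_lg_0^lG_I$. So $u=0$ in $G_I$, by Krull's Intersection Theorem. But $\dim G_I>0$ since $j<n$, and hence $G_I[1/g_\nu]\ne0$ for some $\nu$. The latter ring is a localization of a polynomial ring over $A_L[1/g_\nu]$, because the equations $f_{a_i}=0$ eliminate the variables $a_{i\nu}$. It is thus flat over $A_{k'}$, and $u$ is non-zero in it. This proves the claim.

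By Lemmas 18 and 17,
$$\nabla^l\theta\text{ is $j$-essential whenever }j+l\le n-1.\tag{19.2}$$

**The case $d\le n-1$.** Here $m=d+1$. Apply Lemma 17 with $j=d$ and $k'=L=k$. The image of
$$\operatorname{Ext}^m_A(K,A)\to\operatorname{Ext}^m_A(K,A_{\mathfrak p})$$
has at least $2^{\aleph_d}$ elements, and the map factors through $\operatorname{Ext}^m_A(K,R)=\operatorname{Ext}^m_R(K,R)$.

**The case $d\ge n$.** Here $m=n$. For any $A[1/s]$-submodule $N\subseteq K$ we have $\operatorname{Ext}_A^{n+1}(K/N,R)=0$ by (19.1). So $\operatorname{Ext}^n_A(K,R)$ maps onto $\operatorname{Ext}^n_A(N,R)$. If $n=1$, take $N:=k\otimes_{k'}K_{k'}$ for a $0$-field $k'$. Then $\operatorname{Ext}^1_A(N,R)\ne0$, because $\theta$ is $0$-essential.

Let $n\ge2$. Choose an $(n-2)$-field $k''$, and put $S:=k\otimes_{k''}K_{k''}\subseteq K$. Split a transcendence basis of $k/k''$ into $\aleph_d$ tuples $a_\alpha$, and put $f_\alpha:=f_{a_\alpha}$. The ring $S$ is flat over the polynomial ring $K_{k''}[(a_\alpha)_\alpha]$, in which the $f_\alpha$ are independent linear forms. Hence $f_\beta$ is a non-zero-divisor on $S/f_\alpha S$ for $\beta\ne\alpha$. For $N:=\sum_\alpha f_\alpha^{-1}S$ it follows that
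$$N/S=\bigoplus_\alpha f_\alpha^{-1}S/S.$$

Put $W:=\operatorname{Ext}_A^{n-1}(S,R)=\operatorname{Ext}^{n-1}(K_{k''},R)$. The connecting map $W\to\operatorname{Ext}^n_A(f_\alpha^{-1}S/S,R)$ has kernel $f_\alpha W$. So we obtain an injection
$$\operatorname{Coker}\Bigl(W\to\prod_\alpha W/f_\alpha W\Bigr)\hookrightarrow\operatorname{Ext}^n_A(N,R).\tag{19.3}$$

Let $L_\alpha$ be the algebraic closure in $k$ of $k''(a_\beta:\beta\ne\alpha)$, and put $\overline G_\alpha:=A_{\mathfrak p}/(f_\alpha A_{\mathfrak p}+\operatorname{Im}G(L_\alpha))$. By (19.2) and (16.2), each of the maps
$$W/f_\alpha W\to\operatorname{Ext}^{n-1}(K_{k''},\overline G_\alpha)$$
is non-zero. On the other hand, an element of $W$ is represented by a cocycle with at most $\aleph_{n-2}$ values. Its image under these maps is therefore zero for all but $\aleph_{n-2}$ indices $\alpha$.

Choose $w_\alpha\in W/f_\alpha W$ with non-zero image, and partition the index set into $\aleph_d$ sets of cardinality $\aleph_d$. Keep $w_\alpha$ on a union of these sets, and replace it by $0$ elsewhere. This gives $2^{\aleph_d}$ distinct elements of the cokernel in (19.3). ∎

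**20. Proof of Theorem 3.** The ring $R$ has dimension $n$. By Theorem 4, only the vanishing for $i<m$ remains. It is clear if $m\le1$, so assume that $k$ is uncountable and $n\ge2$.

If $\mathfrak a=0$, take a Noether normalization $A_0\subseteq A$, with field of fractions $K_0$. Then $\operatorname{Ext}_A(K,A)=\operatorname{Ext}_{A_0}(K_0,A)$. Moreover, $A$ contains a finite free $A_0$-module such that the quotient is killed by a non-zero element of $A_0$. So we may replace $A$ by $A_0$. Thus we are in Case I or Case II of Section 13.

By Proposition 15, Lemma 7 and induction on $j$, the family $\Delta^lF$ is $j$-acyclic whenever $j,l\geq 0$ and $j+l\le n-1$. In particular, $F$ is $(m-1)$-acyclic. Since $m-1\le d$, there is an $(m-1)$-field $k'\subseteq k$. As $F(k)=R$, we have $\operatorname{Ext}^i(K_{k'},R)=0$ for $i<m$. By (6.2), applied to $k'\subseteq k$, it follows that $\operatorname{Ext}^i_R(K,R)=0$ for $i<m$. ∎

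**Note 21.** (1) Theorem 3 applies to every local domain essentially of finite type over $k$. Such a ring is the localization at a maximal ideal of an affine domain over some $k(t_1,\dots,t_e)$, and this field has the same invariant $d$.

(2) For $R=\mathbb C[X_1,X_2,X_3]$, or its localization at a maximal ideal, the assertion $\operatorname{Ext}^2_R(K,R)\ne0$ is equivalent to the continuum hypothesis.

(3) Let $R$ be any ring essentially of finite type over $k$. Apply Theorem 4 to the quotients $R/\mathfrak p$. By [N, Remark 2.2(i)], we get $\operatorname{RHom}_R(\kappa(\mathfrak p),R)\ne0$ for every prime $\mathfrak p$. So $R$ has full cosupport, which answers [N, Question 2.5].

(4) The $i$th term of the minimal pure-injective resolution of such a ring $R$ is a product, over the primes $\mathfrak p$, of completions of free $R_{\mathfrak p}$-modules. Their ranks are the dimensions of the spaces $\operatorname{Ext}^i_{R/\mathfrak p}(\kappa(\mathfrak p),R/\mathfrak p)$, see [N, Remark 3.3 and the proof of Corollary 4.5]. Hence, if $R$ is affine or local, each $\mathfrak p$ occurs in exactly one degree, namely $\inf\{d+1,\dim R/\mathfrak p\}$. When $\dim R/\mathfrak p\ge2$, the rank is $2^{\aleph_d}$.

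**Note 22.** Theorem 3 does not extend to all the rings of [T, Theorem 13]. *For every uncountable $k$ and every $n\ge2$, there is a localization $R$ of $A=k[X_1,\dots,X_n]$, whose maximal ideals contract to maximal ideals, with $\operatorname{Ext}^2_R(K,R)\ne0$.* When $m\ge3$, such a ring has at least two non-zero Ext's.

Choose points $q_1,q_2,\dots\in k^n$ whose coordinates, taken together, are algebraically independent over the prime field. A non-zero polynomial vanishes at only finitely many of them, since its coefficients generate a field of finite transcendence degree. Let $R$ be obtained by inverting all polynomials that vanish at no $q_l$.

A finite-dimensional $k$-vector space is not a countable union of proper subspaces. So an ideal of $A$ contained in the union of the maximal ideals of the $q_l$ lies in one of them. Hence the maximal ideals of $R$ are those of the $q_l$.

Let $R_l$ be the semilocalization of $A$ at $q_1,\dots,q_l$. Then $R=\bigcap R_l$, and with $W:=\varprojlim^{(1)}R_l$ there is an exact sequence
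$$0\to R\to\prod R_l\to\prod R_l\to W\to0.$$
By Theorem 3, $\operatorname{Ext}^i_R(K,R_l)=0$ for $i\le1$. So $\operatorname{Hom}_R(K,W)$ embeds into $\operatorname{Ext}^2_R(K,R)$. For a non-zero $u\in R$ we have $R_l/uR_l=R/uR$ for large $l$. The six-term sequence of $\varprojlim$ then shows that $u$ acts bijectively on $W$. Thus $W$ is a $K$-vector space, and it remains to see that $W\neq0$.

Let $h_l:=X_1-X_1(q_l)$, so that $1/h_{l+1}\in R_l$. If the element $(1/h_{l+1})_l$ were zero in $W$, there would be $y_l\in R_l$ with
$$y_1=1/h_2+\dots+1/h_l+y_l\quad\text{for all }l\ge2.$$
Then the rational function $y_1$ would have a pole along each of the infinitely many hyperplanes $h_l=0$, $l\geq2$, which is impossible.
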